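\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\title{The Two Prym Conditions for Almost-Complex Tori in $S^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hS}{\hat\Sigma}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tur}{Tur}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
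\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

We give a short proof of the theorem of Carberry and Wang that the
eigenline bundles of a non-isotropic almost-complex torus in $S^6$ with
smooth spectral curve move linearly in the intersection of two Prym
varieties. Each Prym condition is obtained by writing down a function
whose divisor is the norm of an eigenvector divisor. We also recover
generic smoothness and the number of moduli, and correct the dimension of
the intersection.

\section{Introduction}

Multiplication of imaginary octonions gives $\R^7$ a three-form
$\alpha(x,y,z)=\langle x\cdot y,z\rangle$ and gives its unit sphere an
almost-complex structure, both invariant under $G_2$. An immersed Riemann
surface in $S^6$ is \emph{almost-complex} when the differential of the
immersion is complex linear. Such a surface is either isotropic or
superconformal \cite{BVW}. The isotropic ones were described
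holomorphically by Bryant \cite{Br}, while Bolton, Pedit and Woodward
\cite{BPW} showed that the superconformal tori come from polynomial
solutions of a Lax equation. Carberry and Wang \cite{CW} studied the
spectral curve $\Sigma$ of this equation, which is a double cover of a
curve $C_1$ and a triple cover of a curve $C_2$. Their main theorem
\cite[Theorems 4.3 and 4.4, Corollary 4.5]{CW} says that in the generic
case an explicit translate of the eigenline bundle moves linearly in the
real part of $P(\Sigma,C_1)\cap P(\Sigma,C_2)$. We prove this below as
Theorems~\ref{first} and~\ref{second} and Corollary~\ref{main}. A few of
the integers in \cite{CW} need correcting, and these are listed in
Remark~\ref{corrections}.

The proof in \cite{CW} follows Hitchin's treatment of $G_2$ Higgs bundles
\cite{Hi07}, which is a concrete alternative to the Lie-theoretic one of
Katzarkov and Pantev \cite{KP}. One passes to a symplectic bundle of rank
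six, builds an endomorphism of it from $\alpha$, and takes a Lagrangian
eigenbundle of rank three. The normal form of a degenerate three-form in
six variables gives the order to which $\alpha$ vanishes on this
eigenbundle. A formula for determinants of direct images and a computation
with canonical bundles then turn this into a statement about norms.

We need none of these steps. We evaluate $\alpha$ on the three eigenvectors
lying over a point of the base of the triple cover, and divide by the
Vandermonde determinant of their eigenvalues. After a normalisation, the
divisor of the resulting function differs from the one we want by a divisor
which is odd under the hyperelliptic involution and effective away from its
fixed points. Such a divisor is zero. Thus the points where the three-form
degenerates never have to be examined, and the assumption made about them
in \cite{CW} is not required. Since we obtain equalities of divisors, and
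not only of their classes, the result passes at once to the quotient by the
sixfold symmetry.

The remaining ingredients are known. The use of the adjugate matrix for the
Prym variety of an involution is classical in the theory of Lax equations;
for a recent instance see \cite[\S H.2]{He}. Hameister and Ng\^o \cite{HN}
use the triple cover and the Vandermonde determinant in the opposite
direction, to construct a three-form on the universal spectral cover. We
compute genera from direct images as in \cite{BNR}, and prove linearity by
parallel transport as in \cite[\S7]{Hi90}.

\section{The Lax formulation}

Let $V=\C^7$, and extend $\alpha$ and the inner product $g$ to $V$ complex
multilinearly. Under $SU(3)\subset G_2$ we have
$V=\C\oplus W\oplus\overline W$, where $\alpha$ restricts to a volume form
on each of $W$ and $\overline W$. A Cartan subalgebra of $\g_2^\C$ acts on
a unitary basis $x_1,x_2,x_3$ of $W$ with weights $\mu_1,\mu_2,\mu_3$ of
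sum zero, and on $\bar x_i$ with weight $-\mu_i$. So for $X\in\g_2^\C$,
\begin{equation}\label{char}
\det(\mu-X)=\mu F(\mu),\qquad F=Q^2-a_2,\qquad Q=\mu^3-\tfrac12a_1\mu,
\end{equation}
where $a_1=\sum\mu_i^2$ and $a_2=(\mu_1\mu_2\mu_3)^2$ are the basic
invariant polynomials, and $Q-\mu_1\mu_2\mu_3=\prod(\mu-\mu_i)$.

The Prym conditions use just one further property of $G_2$. Suppose that
$X$ has seven distinct eigenvalues and that $w^2=a_2(X)$. Let
$\mu_1,\mu_2,\mu_3$ be the roots of $Q=w$, and let $v_i^\pm$ be
eigenvectors for $\pm\mu_i$. Then
\begin{equation}\label{identity}
\alpha(v_1^+,v_2^+,v_3^+)\,\alpha(v_1^-,v_2^-,v_3^-)
=c\prod_{i=1}^3 g(v_i^+,v_i^-)
\end{equation}
for a universal constant $c\ne0$. Indeed, we may conjugate $X$ into the
Cartan subalgebra. The equation is unaffected by rescaling the vectors,
permuting the indices or exchanging $+$ and $-$, so we may take $v_i^+=x_i$
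and $v_i^-=\bar x_i$. All five factors are then non-zero numbers
independent of $X$.

Let $C=\operatorname{diag}(1,R_{\pi/3},R_{2\pi/3},R_\pi)\in G_2$, where
$R_\theta$ is the plane rotation through $\theta$. Put
$\epsilon=e^{\pi i/3}$, and let $\g_j$ be the $\epsilon^j$-eigenspace of
the Coxeter automorphism $\operatorname{Ad}_C$ of $\g_2^\C$. Fix $k\ge0$
and set $n=6k+1$. We write $\Lambda$ for the real vector space of Laurent
polynomials $A=\sum_{|j|\le n}A_j\zeta^j$ with coefficients in $\g_2^\C$
such that
\begin{equation}\label{symmetries}
A(\epsilon\zeta)=CA(\zeta)C^{-1},\qquad
A(1/\bar\zeta)=\overline{A(\zeta)}.
\end{equation}
A \emph{polynomial Killing field} is a smooth map $A:\C\to\Lambda$ with
\begin{equation}\label{lax}
dA=[A,\varphi],\qquad
\varphi=(u_0+A_n\zeta)\,dz+(\bar u_0+A_{-n}\zeta^{-1})\,d\bar z,
\end{equation}
where $u_0:\C\to\g_0$. A non-isotropic almost-complex immersion
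$\C\to S^6$ is of \emph{finite type} if it has a $G_2$ frame with
Maurer--Cartan form $\varphi|_{\zeta=1}$ for some such field. By
\cite{BPW} all doubly periodic ones are of finite type. Conversely, every
element of $\Lambda$ with $A_n$ not nilpotent is the initial value of a
solution with $u_0=\frac12A_{n-1}$, and so gives an immersion of finite
type. From now on we use only \eqref{char}--\eqref{lax}.

\section{Spectral curves of polynomial Killing fields}

Let $\cH=\co(n[0]+n[\infty])$ on the $\zeta$-sphere; we use the same letter
for its pull-backs. It has the frames $\zeta^{-n}$ near $0$ and $\zeta^n$
near $\infty$. Thus $A$, $a_1$ and $a_2$ are holomorphic sections of
$\cH\otimes\g_2^\C$, $\cH^2$ and $\cH^6$. By \eqref{lax} the $a_j$ do not
depend on $z$. By \eqref{symmetries} they are Laurent polynomials in
$\lambda=\zeta^6$, real on the unit circle, with exponents of modulus at
most $2k$ and $6k+1$ respectively. Such pairs $(a_1,a_2)$ form a real
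vector space $B_\R$ of dimension $(4k+1)+(12k+3)=16k+4$.

Let $\hS$ be the curve $F=0$ in the total space of $\cH$, where $\mu$ is
now the tautological section. It has the commuting symmetries
\[
\sigma(\zeta,\mu)=(\zeta,-\mu),\qquad
\tau(\zeta,\mu)=(\epsilon\zeta,\mu),\qquad
\rho(\zeta,\mu)=(1/\bar\zeta,\bar\mu).
\]
The quotient $\Sigma=\hS/\tau$ is the main component of the spectral curve
of \cite{CW}.

In the coordinates $t=1/\zeta$ and $\nu=\zeta^{-n}\mu$, the equation of
$\hS$ is $\nu^6=\beta+O(t^2)$, where $\beta=a_2(A_n)$. If $\hS$ is smooth
then $\beta\ne0$, so there are six points over $\zeta=\infty$. These are
permuted cyclically by $\tau$, which multiplies $\nu$ by $\epsilon^{-1}$.
The same holds over $\zeta=0$. Hence $\hS\to\Sigma$ is unramified, and
$\Sigma$ has single points $p_0$ and $p_\infty$ over $\lambda=0$ and
$\lambda=\infty$.

\begin{theorem}\label{smooth}
The curve $\hS$ is smooth for a generic point of $B_\R$, and for a generic
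point of $\Lambda$. When it is smooth, $\hS$ and $\Sigma$ are connected
smooth curves of genus $30n-5$ and $5n$. The image of $\Lambda$ in $B_\R$
has non-empty interior, so the spectral curves depend on $16k+4$ real
parameters.
\end{theorem}

\begin{proof}
Smoothness is a Zariski open condition in a proper flat family, and the
member $\mu^6=\zeta^{6n}+\zeta^{-6n}$ is smooth. This proves the assertion
about generic points of $B_\R$.

We have $\zeta_*\co_{\hS}=\bigoplus_{j=0}^5\mu^j\cH^{-j}$. So
$h^0(\co_{\hS})=1$, and $\hS$ is connected. The \v Cech cocycles $\zeta^m$
with $|m|<jn$ are a basis of $H^1(\Pj^1,\cH^{-j})$, and the
$\tau$-invariant ones are those with $6\mid m$. Hence
\begin{equation}\label{count}
\dim H^1(\cH^{-j})=2jn-1,\qquad \dim H^1(\cH^{-j})^\tau=2jk+1
\qquad(1\le j\le5).
\end{equation}
Summing over $j$ gives the two genera.

For the assertions about $\Lambda$, which are not used later, it suffices
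to find one point where the complexification of $\Lambda\to B_\R$ is a
submersion. Take $A=\zeta^ne_++\zeta^{-n}e_-$, where $e_\pm\in\g_{\pm1}$
generate a principal $\mathfrak{sl}_2$. Non-zero elements of this
subalgebra are regular, so the section $A$ is regular at every point of
$\Pj^1$. At a regular element $X$ the differentials $da_1,da_2$ are
independent \cite[Theorem 9]{Ko}, so their common kernel is
$[\g_2^\C,X]$. Thus
$(da_1,da_2):\cH\otimes\g_2^\C\to\cH^2\oplus\cH^6$ is onto, and its kernel
is the image of a trivial bundle under $\operatorname{ad}A$. The kernel
therefore has $H^1=0$. So the map is onto on global sections, and by
averaging it is onto on $\tau$-invariant sections.
\end{proof}

\emph{We assume from now on that $\hS$ is smooth.} At a point of $\hS$ with
$\mu=0$ we have $dF=-da_2$, so $a_2$ has simple zeros. We therefore have
smooth curves and covers
\[
\hat\pi_1:\hS\to\hat C_1=\hS/\sigma,\qquad
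\hat\pi_2:\hS\to\hat C_2=\{w^2=a_2\}\subset\cH^3
\]
of degrees two and three, where $\hat\pi_2$ is given by $w=Q(\mu)$. The
involution $\iota(\zeta,w)=(\zeta,-w)$ satisfies
$\hat\pi_2\sigma=\iota\hat\pi_2$. Dividing by $\tau$ gives covers
$\pi_j:\Sigma\to C_j=\hat C_j/\tau$ of the same degrees. The structure
sheaves of $\hat C_1$ and $\hat C_2$ have direct images
$\co\oplus\mu^2\cH^{-2}\oplus\mu^4\cH^{-4}$ and $\co\oplus w\cH^{-3}$, so
\eqref{count} gives
\begin{equation}\label{genera}
\operatorname{genus}(C_1)=12k+2,\qquad \operatorname{genus}(C_2)=6k+1.
\end{equation}

\begin{remark}\label{connected}
The Prym variety $P(Y,Y')$ of a cover $\pi:Y\to Y'$ is the identity
component of the kernel of the norm map $[D]\mapsto[\pi_*D]$ on Jacobians.
Our four covers have prime degree and are ramified: $\hat\pi_1$ at the
zeros of $\mu$, $\hat\pi_2$ at those of $Q'(\mu)$, and $\pi_1,\pi_2$ at
$p_\infty$. So none factors through a non-trivial unramified cover of its
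base, and each is surjective on fundamental groups and on integral first
homology. The kernels are therefore connected, and in each case $\co(D)$
lies in the Prym variety as soon as $\pi_*D$ is principal.
\end{remark}

\section{Prym symmetries of the eigenline flow}

We work first on $\hS$, with $z$ fixed, and divide by $\tau$ at the end.

\begin{lemma}\label{rank}
The matrix $\mu-A$ has rank six at every point of $\hS$ and at every point
of the zero section $\mu=0$.
\end{lemma}

\begin{proof}
If a holomorphic matrix has corank $r$ at a point, its determinant vanishes
there to order at least $r$. Here the determinant is $\mu F$, and each
factor cuts out a smooth curve in the total space of $\cH$. So $r\le1$
where $\mu\neq0$, and $r\le2$ where $\mu=0$. In the second case the matrix
is skew of size seven, so $r$ is odd.
\end{proof}

Thus $L_z=\ker(\mu-A(z))$ is a line subbundle of $\hS\times V$. Moreover
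the adjugate $N$ of $\mu-A$, a section of $\cH^6\otimes\End V$, has rank
one at every point of $\hS$.

\begin{definition}
The \emph{eigenline bundles} are $\hat\ce_z=L_z\otimes\zeta^*\co(n)$.
\end{definition}

These are the bundles of \cite{CW}, which are defined there as the
eigenlines in $(V/\ker A)\otimes\co(-n)$. For $A$ has constant rank, so it
embeds $V/\ker A$ as a subbundle of $V\otimes\cH$, and it carries the
eigenline bundle of the former onto $L_z\otimes\cH$.

The ramification divisor $\hat R$ of $\zeta:\hS\to\Pj^1$ is cut out by the
section $\partial F/\partial\mu$ of $\cH^5$, and we take
$\co(\frac12\hat R)=\zeta^*\co(5n)$. Let $Z$ be the zero divisor on $\hS$
of the section $\mu$ of $\cH$. If $v$ is any non-zero meromorphic section
of $L_z$, with divisor $(v)$, then
\[
\hat\ce_z\otimes\co(\tfrac12\hat R)\simeq L_z\otimes\cH^3\simeq\co(D_v),
\qquad D_v:=(v)+3Z .
\]
We regard $v$ as a column vector of meromorphic functions.

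\begin{theorem}\label{first}
The bundle $\hat\ce_z$ has degree $-30n$, and
\[
\hat\ce_z\otimes\co(\tfrac12\hat R)\in P(\hS,\hat C_1),\qquad
\tau^*\hat\ce_z\simeq\hat\ce_z,\qquad
\overline{\rho^*\hat\ce_z}\simeq\hat\ce_z .
\]
\end{theorem}

\begin{proof}
Since $A$ is skew, the row vector $(\sigma^*v)^t$ spans the left kernel of
$\mu-A$ at a general point. The columns of $N$ lie in the kernel and its
rows lie in the left kernel, so
\begin{equation}\label{h1}
\mu^6\,v\,(\sigma^*v)^t=h_1N
\end{equation}
for a non-zero meromorphic function $h_1$ on $\hS$. As $N$ vanishes
nowhere, $h_1$ has divisor $D_v+\sigma D_v=\hat\pi_1^*\hat\pi_{1*}D_v$. As
$\sigma^*N=N^t$, it is $\sigma$-invariant. So on $\hat C_1$ we have
\begin{equation}\label{div1}
(h_1)=\hat\pi_{1*}D_v .
\end{equation}
This is the Prym condition. It shows that $\deg D_v=0$, whence
$\deg\hat\ce_z=-\deg\zeta^*\co(5n)=-30n$. Finally, by \eqref{symmetries},
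the matrix $C$ and complex conjugation map the fibre of $L_z$ at $p$ to the
fibres at $\tau p$ and $\rho p$. The class of $\zeta^*\co(n)$ is also
invariant under both symmetries.
\end{proof}

\begin{theorem}\label{second}
We also have $\hat\ce_z\otimes\co(\frac12\hat R)\in P(\hS,\hat C_2)$.
\end{theorem}

\begin{proof}
Over a general point $(\zeta,w)$ of $\hat C_2$ lie three points
$q_i=(\zeta,\mu_i)$, where the $\mu_i$ are the roots of $Q=w$. Put
\[
h_2=\frac{w}{\Delta}\,\alpha\bigl(v(q_1),v(q_2),v(q_3)\bigr),\qquad
\Delta=\prod_{i<j}(\mu_i-\mu_j).
\]
This depends neither on the ordering of the $q_i$ nor on the trivialisation
of $\cH$, so it is a meromorphic function on $\hat C_2$. We claim that
\begin{equation}\label{div2}
(h_2)=\hat\pi_{2*}D_v .
\end{equation}

On $\hS$ we have $\tr N=\partial_\mu(\mu F)=2\mu wQ'(\mu)$, so the trace of
\eqref{h1} is
\[
g(v,\sigma^*v)=2h_1\,w\,\mu^{-5}Q'(\mu).
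\]
Multiply this over the $q_i$, using $\prod\mu_i=w$ and
$\prod Q'(\mu_i)=-\Delta^2$. Since $\iota$ replaces $q_i$ by $\sigma q_i$
and leaves $w/\Delta$ unchanged, \eqref{identity} gives
\begin{equation}\label{product}
h_2\cdot\iota^*h_2
=\frac{cw^2}{\Delta^2}\prod_i g\bigl(v(q_i),v(\sigma q_i)\bigr)
=-8c\prod_i h_1(q_i).
\end{equation}
In particular $h_2\not\equiv0$, and we may set
$\Gamma=(h_2)-\hat\pi_{2*}D_v$. For a function $\psi$ on $\hS$, the norm
$\prod\psi(q_i)$ has divisor $\hat\pi_{2*}(\psi)$. So $\Gamma$ is unchanged
when $v$ is replaced by $\psi v$. Also, the right side of \eqref{product}
has divisor
$\hat\pi_{2*}(D_v+\sigma D_v)=\hat\pi_{2*}D_v+\iota\hat\pi_{2*}D_v$, so
\[
\Gamma+\iota\Gamma=0 .
\]
Hence $\Gamma$ has multiplicity zero at the fixed points of $\iota$, which
are the zeros of the section $w$. To prove $\Gamma=0$ it is now enough to
show that $\Gamma\ge0$ at every other point $x$.

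Trivialise $\cH$ near $\zeta(x)$ by a power of $\zeta$. Choose $\xi\in V$
outside the kernel of $N$ at each of the at most three points over $x$, and
take $v=N\xi$. Neither $v$ nor $\mu$ vanishes over $x$, so $x$ does not
occur in $\hat\pi_{2*}D_v$. Now $v$ is a polynomial in $\mu$ whose
coefficients are holomorphic near $\zeta(x)$. So
$\alpha(v(q_1),v(q_2),v(q_3))$ is an alternating polynomial in
$\mu_1,\mu_2,\mu_3$ with such coefficients. It is therefore $\Delta$ times
a polynomial in their elementary symmetric functions $0,-\frac12a_1,w$.
Thus $h_2$ is holomorphic at $x$, and $\Gamma\ge0$ there. This proves
\eqref{div2}.
\end{proof}

We now pass to $\Sigma$. The free action of $\tau$ on $\hS$ lifts to $L_z$
by means of $C$, and it preserves $Z$. So we can define line bundles on
$\Sigma$ by
\[
\ce_z=(L_z/\tau)\otimes\co(np_\infty),\qquad
\cM_z=(L_z/\tau)\otimes\co\bigl(3(Z/\tau)\bigr).
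\]
They pull back to $\hat\ce_z$ and $\hat\ce_z\otimes\co(\frac12\hat R)$, and
they differ by a bundle independent of $z$. Following \cite{CW}, write
\[
\Tur=P(\Sigma,C_1)\cap P(\Sigma,C_2),\qquad
\Tur_\R=\{\cM\in\Tur:\overline{\rho^*\cM}\simeq\cM\}.
\]

\begin{corollary}\label{main}
For every polynomial Killing field with $\hS$ smooth, the constant
translate $\cM_z$ of the eigenline bundle lies in $\Tur_\R$ for all
$z\in\C$. It moves linearly: there are classes
$\gamma_0,\gamma_\infty\in H^1(\Sigma,\co)$ with
\[
\cM_z\simeq\cM_0\otimes\exp(z\gamma_\infty+\bar z\gamma_0).
\]
\end{corollary}

\begin{proof}
Let $v$ come from a meromorphic section of $L_z/\tau$, so that
$v\circ\tau=Cv$. Then $D_v$ is the pull-back of a divisor $D$ with
$\cM_z\simeq\co(D)$. Since $C$ preserves $g$ and $\alpha$, each $h_j$ is
$\tau$-invariant and so is a function on $C_j$. Pushing \eqref{div1} and
\eqref{div2} forward to $C_j$ gives the equality of divisors
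$6(h_j)=6\pi_{j*}D$. So $\pi_{j*}D=(h_j)$, and $\cM_z\in\Tur$. The section
$v'=\overline{v\circ\rho}$ of $L_z$ also satisfies $v'\circ\tau=Cv'$, and
$D_{v'}=\rho D_v$. Hence $\rho D$ is linearly equivalent to $D$, which is
the reality condition.

By \eqref{lax}, parallel transport for $d+\varphi$ along the segment
$[0,z]$ preserves eigenlines. It commutes with the action of $\tau$, so it
gives a nowhere vanishing holomorphic section $T$ of
$\operatorname{Hom}(L_0/\tau,L_z/\tau)=\cM_z\otimes\cM_0^{-1}$ over
$\Sigma\setminus\{p_0,p_\infty\}$. Near a point of $\hS$ over $p_\infty$,
choose holomorphic frames $s$ of the eigenlines, varying smoothly along the
segment, and write $(d+\varphi)s=\theta s$. Then
$Ts(0)=\exp(-\int_0^z\theta)\,s(z)$. The form $\varphi-\lambda^{-k}A\,dz$
has no pole at $\zeta=\infty$, so neither has
$\theta-\lambda^{-k}\mu\,dz$; here $A$ and its eigenvalue $\mu$ are read as
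meromorphic functions. Thus near $p_\infty$ the section $T$ is
$\exp(-z\lambda^{-k}\mu)$ times a holomorphic frame. Likewise
$\varphi-\lambda^kA\,d\bar z$ has no pole at $\zeta=0$, so near $p_0$ it is
$\exp(-\bar z\lambda^k\mu)$ times a holomorphic frame. These are transition
functions for $\cM_z\otimes\cM_0^{-1}$. The formula follows, with
$\gamma_\infty$ and $\gamma_0$ the \v Cech classes of $-\lambda^{-k}\mu$
and $-\lambda^k\mu$ on punctured discs about $p_\infty$ and $p_0$.
\end{proof}

It remains to find the size of the variety containing the flow.

\begin{proposition}[cf.\ \cite{Hi07}]\label{dimension}
The group $\Tur$ is an abelian variety of dimension $12k+2$.
\end{proposition}

\begin{proof}
Write $P_j=P(\Sigma,C_j)$, and let $\Nm_j$ be the norm map of $\pi_j$. The
map $\pi_1$ sends each fibre of $\pi_2$ to a fibre of $C_1\to\Pj^1$, so
$\pi_2^*\Jac(C_2)\subset P_1$. Since $\Nm_2\pi_2^*=3$, the map
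$\Nm_2:P_1\to\Jac(C_2)$ is onto. Its kernel is $\Tur$, which by
Theorem~\ref{smooth} and \eqref{genera} has dimension
\[
(30k+5)-(12k+2)-(6k+1)=12k+2 .
\]
The homomorphism $(x,y)\mapsto(3-\pi_2^*\Nm_2)x-(1-\sigma)y$ maps
$P_1\times P_2$ into $\Tur$. For $x\in\Tur$ it sends $(x,x)$ to $3x-2x=x$,
so it is onto and $\Tur$ is connected.
\end{proof}

\begin{remark}\label{corrections}
The following values differ from those printed in \cite{CW}.
\[
\begin{array}{l|ccccc}
&\operatorname{genus}(\hS)&\deg\hat R&\deg\hat\ce_z
&\operatorname{genus}(C_2)&\dim\Tur\\ \hline
\text{there}&30n&60n+10&-30n-5&6k&12k+3\\
\text{here}&30n-5&60n&-30n&6k+1&12k+2
\end{array}
\]
The first three differences arise because $\hS$, unlike $\Sigma$, is
unramified over $0$ and $\infty$. The last two arise because $n$ is odd, so
that $C_2$ is branched over $\lambda=0$ and $\lambda=\infty$ as well as
over the $2n$ zeros of $a_2$. As a check, for $k=0$ we obtain the rank of
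$G_2$, as for the periodic Toda lattice \cite{Ks}.

The translate on $\Sigma$ is written $\ce_z\otimes\co(\frac12R)$ in
\cite{CW}. The second factor has to be understood as a descent of
$\co(\frac12\hat R)$, as it is in our $\cM_z$. Indeed $\ce_z$ has degree
$-5n$, whereas half the ramification divisor of $\lambda:\Sigma\to\Pj^1$
has degree $5n+5$.
\end{remark}

\end{document}
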